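\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\omega}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\heat}{\mathsf{P}}

\begin{document}

\title[BMO solvability without connectivity]{BMO solvability, $L^p$ solvability and the
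weak-$A_\infty$ property without connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a uniformly elliptic divergence form operator in an open set with Ahlfors-David
regular boundary. Hofmann and Le proved that BMO-solvability of the Dirichlet problem forces
elliptic measure to be weak-$A_\infty$. We replace their hypothesis by a strictly weaker one, which
is also necessary, and we settle the two questions they raised about the converse. For
general $L$, $L^2$-solvability implies BMO-solvability, whereas for each $p>2$, $L^p$-solvability does
not. For the Laplacian, BMO-solvability is equivalent to the weak-$A_\infty$ property.
The positive results assume neither connectivity nor a Corkscrew condition.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{s1}

In a quantitatively connected domain, three properties of an elliptic operator are equivalent: the
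$A_\infty$ property of its elliptic measure, solvability of the Dirichlet problem in some $L^p$, and a
Carleson measure estimate for solutions with BMO data. The third was added to the list by
Dindo\v{s}, Kenig and Pipher \cite{DKP} in Lipschitz domains, and by Zhao \cite{Z} in uniform
domains with Ahlfors-David regular (ADR) boundary. The extensions in \cite{MZ,CDMT} also
take place in settings with Harnack Chains.

Hofmann and Le \cite{HL} showed that one implication needs no connectivity: in any open
set with ADR boundary, BMO-solvability implies that elliptic measure is weak-$A_\infty$.
They proved the converse only for the Laplacian, and only under an interior Corkscrew
condition, and they asked whether either restriction can be removed. In this paper we
turn their theorem into an equivalence and answer both questions.

Let $\Omega\subset\ree$, $n\ge2$, be open, with ADR boundary $E=\partial\Omega$, and let
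$L=-\dv A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not
necessarily symmetric. For $f\in C_c(E)$, let $u(X)=\int f\,d\hm^X$ be the solution with data $f$.
The Dirichlet problem is \emph{BMO-solvable} if, for all such $f$, all $x\in E$ and all
$r\lesssim\diam E$,
\begin{equation}\label{bmo}
\iint_{B(x,r)\cap\Omega}|\nabla u(Y)|^2\,\delta(Y)\,dY\le C\,\|f\|_{BMO}^2\,r^n,
\qquad \delta(Y):=\dist(Y,E).
\end{equation}
This estimate belongs to a scale. Let $\W$ be the collection of Whitney cubes of $\Omega$.
For $2\le q<\infty$, we say that $(C_q)$ holds if, for the same $f$, $x$ and $r$,
\begin{equation}\label{Cq}
\sum_{I\in\W,\ I\subset B(x,r)}\big(\osc_I u\big)^q\,\ell(I)^n\le C\,\|f\|_{BMO}^q\,r^n .
\end{equation}
We say that $(C_\infty)$ holds if $\osc_Iu\le C\|f\|_{BMO}$ for all these cubes.
By the inequalities of Caccioppoli, Moser and Poincar\'e, $(C_2)$ is the same as \eqref{bmo}.
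The conditions become weaker as $q$ increases, and $(C_\infty)$ involves only one Whitney cube at a time.

Our main results are as follows. The remaining terminology is explained in Section \ref{ss1}.

\begin{theorem}\label{t1}
Let $\Omega\subset\ree$, $n\ge2$, be an open set with ADR boundary, and let $L$ be as above.
The following are equivalent.
\begin{enumerate}
\item[(a)] Elliptic measure for $L$ is weak-$A_\infty$.
\item[(b)] $(C_\infty)$ holds.
\item[(c)] $(C_q)$ holds for some $q<\infty$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HL} is the implication $(C_2)\Rightarrow$ (a). Our proof that (b) implies
(a) is a short variant of the arguments in \cite{DKP,HL}. Most of the work lies in the
opposite direction, where we find the best exponent. We write $(D)_p$ for
$L^p$-solvability of the Dirichlet problem.

\begin{theorem}\label{t2}
Let $\Omega$ and $L$ be as in Theorem \ref{t1}, and let $1<p<\infty$. If $(D)_p$ holds, then
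$(C_q)$ holds for every $q\ge\max(2,p)$. In particular, $L^2$-solvability implies BMO-solvability.
\end{theorem}

\begin{theorem}\label{t3}
Let $n\ge2$ and $2\le q<p<\infty$. There are a connected open set $\Omega\subset\ree$, with ADR
boundary and satisfying the Corkscrew condition, and a symmetric operator $L$, for which $(D)_p$
holds and $(C_q)$ fails. It fails even if $\|f\|_{BMO}$ is replaced by $\|f\|_{L^\infty}$.
\end{theorem}

Taking $q=2$, we see that weak-$A_\infty$ does not imply BMO-solvability. Thus the converse of the theorem of
Hofmann and Le is false for general $L$, and hypothesis (b) is strictly weaker than theirs.
For the Laplacian the answer is different.

\begin{theorem}\label{t4}
Let $\Omega\subset\ree$, $n\ge2$, be an open set with ADR boundary. The Dirichlet problem for the
Laplacian is BMO-solvable in $\Omega$ if and only if harmonic measure is weak-$A_\infty$.
\end{theorem}

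The proof in \cite{HL} of the corresponding result with Corkscrew points uses the uniform
rectifiability of $E$, which can fail under the hypotheses of Theorem \ref{t4}; see the appendix of
\cite{AHMMT}.

To our knowledge, the closest earlier result for general operators is due to Cao,
Hidalgo-Palencia and Martell \cite{CHM}. Assuming the Corkscrew condition, they show that weak-$A_\infty$
implies a \emph{partial} Carleson measure estimate for bounded solutions, which takes into account just one
component of each Whitney region. Theorem \ref{t3} shows that the full estimate can fail under their
hypotheses, and Theorem \ref{t2} shows that it holds, for BMO data, under $(D)_2$.

The difficulty in Theorem \ref{t2} is that parts of $\Omega$ may be almost closed off from the rest,
at every scale and location. We handle them by a dichotomy for two Green functions.
On scales where the two are far from proportional, the boundary is usually flat, and their
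sum is comparable to $\delta$ on both sides of it. At a scale where they become nearly
proportional, cancellation of the data against one elliptic measure passes to the other.
The principle that two-sidedness forces flatness goes back to David and Jerison \cite{DJ} and
David and Semmes \cite{DS}. Our version is proved by a telescoping argument in the spirit of the
quantitative differentiation of Cheeger, Kleiner and Naor \cite{CKN}.
The construction for Theorem \ref{t3} borrows two ideas: prescribing a positive solution outside a Cantor set,
from David and Mayboroda \cite{DM}, and pulling back the Laplacian by a quasiconformal map, from
Caffarelli, Fabes and Kenig \cite{CFK}.

Section \ref{s2} collects preliminary estimates, and Section \ref{s3} reduces Theorem \ref{t1} to
Theorem \ref{t2}. The flatness statement is proved in Section \ref{s4}. Theorems \ref{t2},
\ref{t3} and \ref{t4} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

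\subsection{Notation and Definitions}\label{ss1}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Unless we say otherwise, implicit constants depend only on $n$, ellipticity, the ADR constant,
the exponents, and the constants in the hypotheses.

\item We put $\sigma=H^n|_E$, $\Delta(x,r)=B(x,r)\cap E$ and $f_F=\fint_Ff\,d\sigma$. The
Hardy-Littlewood maximal operator on $E$ is $\M$. For $X\in\Omega$, $\hat x$ is a nearest point of $E$,
$\Delta_X=\Delta(\hat x,10\delta(X))$, and $k^X=d\hm^X/d\sigma$.

\item Whitney cubes are closed and dyadic, with
$4\diam I\le\dist(4I,E)\le\dist(I,E)\le40\diam I$. A \emph{chain of length $N$} is a sequence of at most $N$
Whitney cubes in which consecutive cubes touch.

\item The letters $P,Q,R$ denote the dyadic cubes on $E$ of \cite{Ch,DS}, with
$\diam Q\approx\ell(Q)=2^{-k}$ and $\sigma(Q)\approx\ell(Q)^n$. They have \emph{thin boundaries}: for some $\gamma>0$,
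the points of $Q$ within distance $t\ell(Q)$ of $E\setminus Q$ have measure $\lesssim t^\gamma\sigma(Q)$. The
$j$-th ancestor of $Q$ is $Q^{(j)}$. We set $B_Q=B(x_Q,C_0\ell(Q))$, where $x_Q\in Q$ and
$C_0\ell(Q)\ge2\diam Q$. Thus $R\subset Q$ implies $2B_R\subset2B_Q$, and it implies
$6B_R\subset\frac32B_Q$ if $\ell(R)\le\ell(Q)/8$.

\item A dyadic or Whitney cube $P$ is \emph{$K$-close} to $Q$ if $K^{-1}\le\ell(P)/\ell(Q)\le K$ and
$\dist(P,Q)\le K\ell(Q)$.

\item If $E$ is bounded and $\Omega$ is not, then $\hm^X(E)$ may be less than $1$. In that case we
add $|f_E|$ to $\|f\|_{BMO}$, which only weakens the hypothesis (b).
\end{list}

\begin{definition}
A closed set $E$ is \emph{ADR} if $\sigma(\Delta(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$.
The \emph{Corkscrew condition} holds if each such $B(x,r)\cap\Omega$ contains a ball of radius $cr$. It is
automatic when $\Omega$ is the complement of an ADR set.
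\end{definition}

\begin{definition}
Elliptic measure is \emph{weak-$A_\infty$} if there is $p<\infty$ such that, for every ball $B$ centered on $E$
with radius less than $\diam E$, and every $Y\in\Omega\setminus4B$, we have $\hm^Y\ll\sigma$ on $\Delta=B\cap E$ and
\begin{equation}\label{RH}
\Big(\fint_\Delta(k^Y)^{p'}d\sigma\Big)^{1/p'}\le C\,\frac{\hm^Y(2\Delta)}{\sigma(\Delta)}.
\end{equation}
By a covering argument, the factors $2$ and $4$ may be replaced by any numbers larger than $1$.
We say that $(D)_p$ holds if $\|N_*u\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$ for $f\in C_c(E)$, where
$N_*u(x)=\sup\{|u(Y)|:|Y-x|<2\delta(Y)\}$.
\end{definition}

\begin{definition}
A \emph{tree} is a family $T$ of dyadic cubes with a largest element $Q_T$, its top, which contains every
cube lying between one of its members and $Q_T$. Its \emph{stopping cubes} are the maximal subcubes of $Q_T$ not
in $T$. Its \emph{$K$-fringe} consists of those $Q\in T$ which have $\ell(Q)\ge\ell(Q_T)/K$ or are
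$K$-close to a cube not in $T$. A family $\E$ is \emph{Carleson} if
$\sum_{Q\in\E,\,Q\subset P}\sigma(Q)\le C\sigma(P)$ for every $P$.
\end{definition}

\section{Preliminaries}\label{s2}

We use the following standard facts; see \cite{B} and the preliminary sections of
\cite{HL,HLMN,CHM}. All radii, and all values of $\delta(X)$, are $\lesssim\diam E$. Bourgain's estimate says that
\begin{equation}\label{bourgain}
\hm^X\big(B(X,2\delta(X))\big)\ge c .
\end{equation}
If $B=B(x,r)$, $x\in E$, and $v\ge0$ is a solution in $2B\cap\Omega$ vanishing continuously on $2B\cap E$, then
its extension by zero satisfies, for some $\alpha>0$,
\begin{equation}\label{holder}
|v(X)-v(Y)|\lesssim\Big(\frac{|X-Y|}r\Big)^\alpha\fint_{2B}v,\qquad X,Y\in B.
\end{equation}
In particular, $\hm^X(E\setminus B(X,t))\lesssim(\delta(X)/t)^\alpha$.

We extend $A$ by the identity outside $\Omega$, and the Green function $G(X,\cdot)$ by zero.
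Then $G(X,Y)\lesssim|X-Y|^{1-n}$. Away from $X$, the function $G(X,\cdot)$ is a continuous $L^*$-subsolution with
Riesz measure $-L^*G(X,\cdot)=\hm^X$.

\begin{lemma}\label{riesz}
Let $v\ge0$ be a continuous $L^*$-subsolution near the sets below, vanishing outside $\Omega$, and
let $\nu=-L^*v$.
\begin{enumerate}
\item[(i)] If $B=B(x,r)$ and $x\in E$, then $\nu(B)\lesssim r^{n-1}\sup_{2B}v$ and
$\sup_Bv\lesssim r^{1-n}\nu(2B)$.
\item[(ii)] If $I,J\in\W$ touch or coincide, and $F\subset I$ has $|F|\ge c|I|$, then
\[\sup_Jv\le C_c\Big(\fint_Fv+\ell(I)^{1-n}\nu(2I\cup2J)\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from Caccioppoli's inequality. For the second, let $h\ge v$ be the solution in
$2B$ with the same boundary values as $v$. Then $h-v$ is the Green potential of $\nu$ in $2B$, so
$h(y)\lesssim\int_{2B}|y-Y|^{1-n}d\nu(Y)$ for $y\in B\cap E$. Average in $y$ with respect to $\sigma$, and
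use ADR and Harnack's inequality for $h$. For (ii), argue in the same way in the interior of $2I\cup2J$,
averaging over $F$ with respect to Lebesgue measure.
\end{proof}

\begin{lemma}\label{Dp}
For $1<p<\infty$, the following are equivalent: $(D)_p$; estimate \eqref{RH}; and
\begin{equation}\label{Kp}
\hm^X\ll\sigma,\quad\|k^X\|_{L^{p'}(\sigma)}\lesssim\delta(X)^{-n/p}\qquad\text{for all }X.
\end{equation}
If they hold, then they hold for some smaller $p$.
\end{lemma}

\begin{proof}
The last assertion is Gehring's lemma, and \eqref{RH} implies $(D)_p$ by \cite[Section 4]{HL}.
Since $|u(X)|\le N_*u$ on $\Delta(\hat x,\delta(X))$, $(D)_p$ implies \eqref{Kp}. Assume
\eqref{Kp}, and let $v$ be the solution with data $g\ge0$ supported in $\Delta(x,r)$, with $\|g\|_p=1$. Then
$v\lesssim\delta^{-n/p}$, and $v$ extends by zero to a subsolution outside $\overline{B(x,r)}$. The local
boundedness estimate, with an exponent less than $p/n$, gives $v\lesssim r^{-n/p}$ on $\partial B(x,2r)$.
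By \eqref{bourgain} and the maximum principle, $v(Y)\lesssim r^{-n/p}\hm^Y(B(x,6r))$ for $Y\notin B(x,2r)$.
Duality and a covering argument give \eqref{RH}.
\end{proof}

If elliptic measure is weak-$A_\infty$, then
\begin{equation}\label{bloch}
|u(X)-f_{\Delta_X}|\lesssim\|f\|_{BMO}.
\end{equation}
Indeed, by \eqref{Kp}, \eqref{RH}, \eqref{holder} and the John-Nirenberg inequality, the $j$-th dyadic annulus around
$\Delta_X$ contributes $O((1+j)2^{-j\alpha}\|f\|_{BMO})$ to $\int|f-f_{\Delta_X}|\,d\hm^X$.
When $\hm^X(E)<1$, there is the additional term
\begin{equation}\label{ext}
|f_{\Delta_X}|\,(1-\hm^X(E))\lesssim(\delta(X)/\diam E)^{\alpha/2}\,\|f\|_{BMO}.
\end{equation}

\begin{lemma}[cf. \cite{DS}]\label{fringe}
The $K$-fringe of a tree $T$ is Carleson, with a constant depending only on $K$, $n$ and ADR.
\end{lemma}

\begin{proof}
By passing to subtrees, it suffices to bound the whole sum by $C_K\sigma(Q_T)$. Apart from boundedly many top
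generations, a cube $Q$ of the fringe lies within $C_K\ell(Q)$ either of $E\setminus Q_T$, or of a stopping cube
$R\not\supset Q$ with $\ell(R)\ge\ell(Q)/K$. By thin boundaries, cubes of the first kind contribute
$C_K\sigma(Q_T)$, and those attached to a given $R$ contribute $C_K\sigma(R)$. The stopping cubes are disjoint.
\end{proof}

To each Whitney cube $I$, with center $X_I$, we assign a dyadic cube $Q(I)$ as follows. Choose a generation
with $\ell(Q)\approx\ell(I)$, fine enough that $8B_Q$ misses $4I$ for every $Q$ in it. By \eqref{bourgain}, some cube of
this generation meets $B(X_I,2\delta(X_I))$ and has $\hm^{X_I}(Q)\ge c$. Call it $Q(I)$. Each $Q$ is assigned to
boundedly many $I$. For a family $\mathcal F$ of dyadic cubes, put
\[\Sigma_q(\mathcal F)=\sum_{I:\,Q(I)\in\mathcal F}\big(\osc_Iu\big)^q\ell(I)^n .\]
A \emph{reference tree} is a finite tree $S$, together with a pole $X_S\in\Omega\setminus8B_{Q_S}$, such that
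$\mu:=\sigma(Q_S)\,\hm^{X_S}$ satisfies
\begin{equation}\label{ref}
\sigma(Q)\lesssim\mu(Q)\le\mu(6B_Q)\lesssim\sigma(Q),\qquad Q\in S .
\end{equation}
The next lemma is a stopping time argument of the kind used in \cite{HLMN}.

\begin{lemma}\label{reduce}
Suppose that elliptic measure is weak-$A_\infty$. If $\Sigma_q(S)\lesssim\sigma(Q_S)\|f\|_{BMO}^q$ for every
reference tree $S$, then $(C_q)$ holds.
\end{lemma}

\begin{proof}
Start with a maximal cube $Q_S=Q(I)$ among those with $I\subset B(x,r)$, and take $X_S=X_I$. Stop at the maximal
$Q\subset Q_S$ for which $\mu(Q)<\sigma(Q)/C_1$ or $\mu(6B_Q)>C_1\sigma(Q)$. Cubes of the first kind have total
$\mu$-measure at most $\sigma(Q_S)/C_1$. Those of the second kind have total $\sigma$-measure
$\lesssim\sigma(Q_S)/C_1$, by the weak type bound for $\M$, and so have small $\mu$-measure by \eqref{RH}. For large $C_1$,
the rest of $Q_S$ therefore has $\mu$-measure $\gtrsim\sigma(Q_S)$. By \eqref{RH} again, it has $\sigma$-measure
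$\gtrsim\sigma(Q_S)$.

Repeat the construction with the maximal cubes $Q(I)$ contained in the stopping cubes, and continue.
The unstopped sets of different trees are disjoint, so $\sum_S\sigma(Q_S)\lesssim r^n$. Each tree is an increasing union
of reference trees, and together they contain every $Q(I)$ with $I\subset B(x,r)$.
\end{proof}

\section{Proof of Theorem \ref{t1}: $(C_\infty)$ implies $\hm\in$ weak-$A_\infty$}\label{s3}

By Lemma \ref{Dp} and Theorem \ref{t2}, (a) implies (c), and clearly (c) implies (b). Assume (b). We use the criterion of
Bennewitz and Lewis \cite{BL}, in the form stated in \cite[Section 3]{HL}: \emph{elliptic measure is weak-$A_\infty$
if there are $\eta,c_0>0$ such that $\hm^X(F)\ge c_0$ whenever $\delta(X)<\diam E$ and $F\subset\Delta_X$ is a Borel set with
$\sigma(F)\ge(1-\eta)\sigma(\Delta_X)$.}

Fix such $X$ and $F$, put $r=\delta(X)$, and let $t\ll\rho$ and $\gamma$ be small. By Lemma \ref{riesz}(i) and the pointwise bound
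for $G$, we have $\hm^X(B(\hat x,\rho r))\lesssim\rho^{n-1}$. Let $H$ be a compact subset of
$\Delta_X\setminus(F\cup B(\hat x,\rho r))$. Choose a relatively open $O\supset H$, within distance $\rho r/4$ of $H$, with
$\sigma(O)\le2\eta\sigma(\Delta_X)$. The function $(1+\gamma\log\M1_O)_+$ takes values in $[0,1]$, equals $1$ on $O$, and has mean
oscillation $O(\gamma)$ by \cite{CR}. If $\eta$ is small in terms of $\rho$ and $\gamma$, it vanishes on $B(\hat x,\rho r/2)$ and has
integral at most $\gamma r^n$. Mollifying it at a small scale, as in \cite[Section 3]{HL}, we obtain $f\in C_c(E)$ with
\[1_H\le f\le1,\qquad f=0\text{ on }B(\hat x,\rho r/4),\qquad\|f\|_{BMO}\lesssim\gamma .\]
At $Y=\hat x+t(X-\hat x)$, \eqref{holder} gives $u(Y)\lesssim(t/\rho)^\alpha$. The segment from $Y$ to $X$ meets
$O(\log(1/t))$ Whitney cubes, so by $(C_\infty)$,
\[\hm^X(H)\le u(X)\lesssim(t/\rho)^\alpha+\gamma\log(1/t).\]
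Hence $\hm^X(\Delta_X\setminus F)\lesssim\rho^{n-1}+(t/\rho)^\alpha+\gamma\log(1/t)$. Choose $\rho$, $t$, $\gamma$ and $\eta$, in this order,
so that the left side is at most half the constant in \eqref{bourgain}. The criterion then applies. \qed

\section{Two Green functions that are not proportional}\label{s4}

The goal of this section is the following proposition.

\begin{proposition}\label{two}
Let $T$ be a finite tree and $X_1,X_2\in\Omega\setminus2B_{Q_T}$. For $i=1,2$, let $G_i=a_iG(X_i,\cdot)$ and $\mu_i=a_i\hm^{X_i}$, where $a_i>0$.
Suppose that every $Q\in T$ with $\ell(Q)\le\ell(Q_T)/8$ satisfies
\[\mu_1(Q)\ge\frac{\sigma(Q)}M,\qquad(\mu_1+\mu_2)(6B_Q)\le M\sigma(Q),\qquad
\inf_{h\in\re}\,\sup_{4B_Q}|G_2-hG_1|\ge\frac{\ell(Q)}M .\]
Then there is a Carleson family $\E\subset T$ such that, whenever $Q(I)\in T\setminus\E$, the cube $4I$ contains neither pole and
$G_1+G_2\approx\ell(I)$ on $4I$. The constants depend only on $M$, $n$, ADR and ellipticity.
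\end{proposition}

We first prove a purely geometric lemma. We always take $K$ so large that $I$ is $K$-close to $Q(I)$.

\begin{lemma}\label{geom}
Given $K$, there are $N,m$ and $C$ with the following property. Let $T$ be a finite tree, $\B\subset T$, and
$\rho:\W\to\re$. Suppose that, for each $Q\in T\setminus\B$,
\begin{enumerate}
\item[(i)] there are Whitney cubes $I_Q^\pm$, $K$-close to $Q$, with $\rho(I_Q^+)\ge m$ and $\rho(I_Q^-)\le0$;
\item[(ii)] $\rho$ changes by at most $1$ at each step of any chain of length $N$ that starts at a cube $K$-close to $Q$.
\end{enumerate}
Call $Q\in T\setminus\B$ \emph{two-sided} if each Whitney cube $K$-close to $Q$ is joined to $I_Q^+$ or to $I_Q^-$ by a chain of length $N$.
Let $\Theta$ be the sum of $\sigma(Q)$ over the cubes of $T\setminus\B$ that are not two-sided. Then
\[\Theta\le C\,\Xi,\qquad\text{where}\quad\Xi:=\sigma(Q_T)+\sum_{Q\in\B}\sigma(Q).\]
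\end{lemma}

\begin{proof}
The number $N\ge2$ and all implicit constants will depend only on $K$, $n$ and ADR. We choose $m\ge4N$ last.
Let $\chi$ be $0$ on $(-\infty,N]$, $1$ on $[m-N,\infty)$, and affine in between. Let $\W_T$ be the finite set of Whitney cubes
$K$-close to some cube of $T\setminus\B$, and put $g=\sum_{I\in\W_T}\chi(\rho(I))1_I$. We write $\|Dg\|$ for the total variation of $g$ in $\ree$.

\smallskip\noindent{\bf Step 1:} $\|Dg\|\lesssim\Xi+\Theta/m$. Let $I$ be $K$-close to $Q\in T\setminus\B$, and let $J$ touch $I$.
If $J\notin\W_T$, then $Q(J)\notin T\setminus\B$, so $Q$ is in a fringe of $T$ or is close to a member of $\B$. By Lemma \ref{fringe},
such faces contribute $O(\Xi)$. If $J\in\W_T$, the jump of $g$ between $I$ and $J$ is at most $2/m$, by (ii). If moreover $Q$ is
two-sided, then $\rho(I)$ and $\rho(J)$ are both $\le N$ or both $\ge m-N$, and there is no jump.

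\smallskip\noindent{\bf Step 2: a Carleson measure.} Let $\heat_t$ be the heat semigroup on $\ree$. For a fixed integer $j\ge1$, set
\[\mathcal D_k=\heat_{4^{-k}-4^{-k-j}}\big|\nabla\heat_{4^{-k-j}}g\big|-\big|\nabla\heat_{4^{-k}}g\big|\ \ge0 .\]
Then $\iint\mathcal D_k=\|\nabla\heat_{4^{-k-j}}g\|_1-\|\nabla\heat_{4^{-k}}g\|_1$, and so $\sum_k\iint\mathcal D_k\le j\|Dg\|$.

Given $j$ and $\Lambda$, we claim that there is $\kappa>0$ with this property. If $\ell=2^{-k}$ and
$\iint_{B(x,\ell)}\mathcal D_k\le\kappa\ell^n$, then there is a hyperplane that separates, in the weak sense, the two sets
\begin{equation}\label{sets}
B(x,\Lambda\ell)\cap\{\heat_{4^{-j}\ell^2}g\ge3/4\}\quad\text{and}\quad B(x,\Lambda\ell)\cap\{\heat_{4^{-j}\ell^2}g\le1/4\}.
\end{equation}
To see this, rescale to $x=0$, $\ell=1$, and put $s=4^{-j}$. If the claim fails, there are counterexamples $0\le g_i\le1$ with $\kappa\to0$,
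which we may assume converge weak-$*$ to some $g_\infty$. Then $\heat_sg_i\to\heat_sg_\infty$ boundedly and locally uniformly, together with the
gradients. Hence $\heat_{1-s}|\nabla\heat_sg_\infty|=|\heat_{1-s}\nabla\heat_sg_\infty|$ at the origin. The heat kernel is strictly positive, so
$\nabla\heat_sg_\infty=|\nabla\heat_sg_\infty|\,e$ everywhere, for a single unit vector $e$. Thus $\heat_sg_\infty$ is a nondecreasing function of $Y\cdot e$.
For large $i$, the two sets \eqref{sets} for $g_i$ are then separated by a hyperplane orthogonal to $e$, a contradiction.

\smallskip\noindent{\bf Step 3:} $\Theta\lesssim\Xi+\|Dg\|$. Fix $\Lambda_0=\Lambda_0(K)$ such that the Whitney cubes $K$-close to $Q$ lie in
$B(x_Q,\Lambda_0\ell)$, where $\ell=\ell(Q)=2^{-k}$. Let $\eta$ be a small power of $2$. Take $\Lambda=20\Lambda_0$, and take $j$ so large that
$2^{-j}\ll\eta/K$. Suppose that $Q\in T\setminus\B$ has two properties: all cubes $P$ with $\ell(P)=\eta\ell$ that meet $B(x_Q,10\Lambda_0\ell)$ belong to
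$T\setminus\B$, and $\iint_{B(x_Q,\ell)}\mathcal D_k\le\kappa\ell^n$. By Lemma \ref{fringe} and Step 2, the cubes which lack one of these properties have total
measure $\lesssim\Xi+\|Dg\|$. It remains to show that $Q$ is two-sided.

For each such $P$, and for $P=Q$, we have $g=1$ on $I_P^+$ and $g=0$ on $I_P^-$. By the choice of $j$, the centers of these cubes lie in the first and
second set in \eqref{sets}, respectively. They are therefore on opposite sides of a hyperplane $H$. Each point of $E\cap B(x_Q,10\Lambda_0\ell)$
is within $C_K\eta\ell$ of centers of both kinds, hence within $C_K\eta\ell$ of $H$.

Let $I$ be $K$-close to $Q$. Its center is on the same closed side of $H$ as the center of one of the cubes $I_Q^\pm$. Join the two centers by moving perpendicularly away from
$H$ to height $2\Lambda_0\ell$, then parallel to $H$, and then back. If $\eta$ is small, this path has length $\lesssim\ell$ and stays at distance
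$\gtrsim\ell$ from $E$. The Whitney cubes that it meets give a chain of length $N=N(K)$.

\smallskip
Steps 1 and 3 give $\Theta\le C\Xi+C\Theta/m$. Since $\Theta$ is finite, the lemma follows if $m\ge2C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Constants may depend on $M$. We put the first three generations of $T$ in $\E$. For any $\Lambda$, if $Q\in T$ lies sufficiently many
generations below $Q_T$, then Lemma \ref{riesz}(i), applied to an ancestor of $Q$, shows that
\begin{equation}\label{upper}
\Lambda B_Q\text{ contains no pole, and }G_1+G_2\le C_\Lambda\ell(Q)\text{ on }\Lambda B_Q.
\end{equation}

The vector $(\mu_1(Q),\mu_2(Q))/\sigma(Q)$ is a martingale with respect to $\sigma$. It is bounded on the remaining cubes of $T$ and on their children.
Let $\eta$ be a small power of $2$. Divide the remaining cubes into subtrees, starting a new one whenever this vector differs by more than $\eta$
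from its value at the current top. By orthogonality of martingale increments, the tops form a Carleson family, with constant depending on $\eta$.
It therefore suffices to find a Carleson family of exceptions in each subtree $T'$. Put
\[h=\mu_2(Q_{T'})/\mu_1(Q_{T'})\le M^2,\qquad\Phi=G_2-hG_1 .\]
Then $|\mu_2(Q)-h\mu_1(Q)|\lesssim\eta\,\sigma(Q)$ for $Q\in T'$. Away from the poles, the positive and negative parts $\Phi_\pm$ are
subsolutions. Their Riesz measures satisfy $\nu_+-\nu_-=\mu_2-h\mu_1$.

Let $Q$ lie outside a sufficiently wide fringe of $T'$, and write $\ell=\ell(Q)$. We claim that
\begin{equation}\label{both}
\sup_{24B_Q}\Phi_+\gtrsim\ell\qquad\text{and}\qquad\sup_{24B_Q}\Phi_-\gtrsim\ell .
\end{equation}
By hypothesis one of the two functions, say $\Phi_+$, is $\gtrsim\ell$ somewhere in $4B_Q$. Lemma \ref{riesz}(i) gives $\nu_+(8B_Q)\gtrsim\ell^n$. Let
$1_{8B_Q}\le\varphi\le1_{12B_Q}$, with $|\nabla\varphi|\lesssim1/\ell$. The cubes of side $\eta\ell$ meeting $12B_Q$ are all in $T'$. Splitting the integral over them, we get
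$|\int\varphi\,d(\nu_+-\nu_-)|\lesssim\eta\ell^n$. We fix $\eta$ so small that this forces $\nu_-(12B_Q)\gtrsim\ell^n$. Now Lemma \ref{riesz}(i)
gives \eqref{both}. The other case is symmetric.

By \eqref{both}, \eqref{upper} and \eqref{holder}, there are $K$ and Whitney cubes $I_Q^\pm$, $K$-close to $Q$, such that
$\Phi_\pm\gtrsim\ell$ on a subset of $I_Q^\pm$ of comparable volume. Let $N$ and $m$ be given by Lemma \ref{geom} for this $K$. Let $O_Q$ be the union of the cubes $2I$, where $I$ belongs to a chain of length $N$ starting at a cube $K$-close to $Q$. For a small $\kappa>0$, let $\B$ consist of a wide fringe of $T'$, together with
those $Q\in T'$ for which $\nu_+(O_Q)>\kappa\sigma(Q)$. The sets $O_Q$ have bounded overlap. Hence $\B$ is Carleson, by Lemma \ref{fringe},
\eqref{upper} and Lemma \ref{riesz}(i).

Put $a(I)=\ell(I)^{-1}\fint_I\Phi_+$, and let $Q\in T'\setminus\B$. Then $a(I_Q^+)\ge c_1>0$. Since $\Phi_+$ vanishes on a fixed portion of $I_Q^-$, Lemma
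\ref{riesz}(ii) gives
\[a(I_Q^-)\le t,\qquad a(J)\le C_1a(I)+t ,\]
for consecutive cubes $I,J$ in the above chains, taken in either order. Here $t=C\kappa$, and $c_1$, $C$ and $C_1\ge2$ do not depend on $\kappa$. If $\kappa$ is small, the function
\[\rho(I)=\frac1{\log C_1}\log\frac{a(I)+t}{2t}\]
satisfies (i) and (ii) of Lemma \ref{geom}. Applying that lemma to the subtree of $T'$ below each of its cubes, we find that the cubes which are not two-sided form a
Carleson family. We put these cubes, and those of $\B$, in $\E$.

If $Q(I)=Q$ is two-sided, then a chain of length $N$ joins $I$ to $I_Q^+$ or $I_Q^-$. At some point of that cube,
$G_1+G_2\ge|\Phi|/(1+h)\gtrsim\ell(Q)$. Harnack's inequality gives the lower bound on $4I$, and \eqref{upper} gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{t2}: $(D)_p$ implies $(C_q)$}\label{s5}

Fix a finite $q\ge\max(2,p)$. By Lemma \ref{Dp}, we may assume that $p<q$. Normalize $\|f\|_{BMO}=1$, and fix a reference tree $S$, with pole $X_S$ and
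measure $\mu$. By Lemma \ref{reduce}, we must show that $\Sigma_q(S)\lesssim\sigma(Q_S)$.

Put $m_Q=\fint_Qf\,d\mu$ if $Q\in S$, and $m_Q=f_Q$ otherwise. Define
\[w_Q(Z)=\int_Q(f-m_Q)\,d\hm^Z,\qquad D_Q=\sup_{Z\in\Omega\setminus2B_Q}|w_Q(Z)| .\]
Note that $w_Q(X_S)=0$ for $Q\in S$. By \eqref{RH}, \eqref{ref} and the John-Nirenberg inequality,
\begin{equation}\label{triv}
|m_Q-f_Q|+D_Q\lesssim1\ \text{ for all }Q,\qquad\int_{Q_S}|f-m_{Q_S}|^q\,d\mu\lesssim\sigma(Q_S).
\end{equation}
By \eqref{bourgain} and the maximum principle,
\begin{equation}\label{maxp}
|w_Q(Z)|\lesssim D_Q\,\hm^Z(6B_Q),\qquad Z\in\Omega\setminus2B_Q .
\end{equation}

We divide $S$ into smaller trees, using a large constant $M$ and a small constant $\eps$. Given a top $Q\in S$, beginning with $Q_S$, choose
$Z_Q\in\Omega\setminus2B_Q$ with $|w_Q(Z_Q)|\ge D_Q/2$. Set
\[G_1=\sigma(Q_S)\,G(X_S,\cdot),\qquad G_2=\sigma(Q)\,G(Z_Q,\cdot),\qquad\mu_2=\sigma(Q)\,\hm^{Z_Q}.\]
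The tree $T$ with top $Q$ stops at the maximal cubes $R$ of one of the following kinds, where the first applicable name is used:
\begin{itemize}
\item \emph{terminal}: $R\notin S$;
\item \emph{high}: $\ell(R)\le\ell(Q)/8$ and $\mu_2(6B_R)>M\sigma(R)$;
\item \emph{merged}: $\ell(R)\le\ell(Q)/8$ and $\sup_{4B_R}|G_2-hG_1|\le\eps\,\ell(R)$ for some $h\in\re$.
\end{itemize}
The high and merged cubes are the tops of new trees. The trees $T$ partition $S$, and each satisfies the hypotheses of Proposition \ref{two}.
Their tops need not form a Carleson family; Claim 1 below is the substitute for this.

Let $e_Q=\sup\{|u(Y)-m_Q|:Y\in4I,\ Q(I)=Q\}$, with $e_Q=0$ if there is no such $I$. Write $R\sim P$ if $\ell(R)=\ell(P)$ and $\dist(R,P)\le\Lambda\ell(P)$, where
$\Lambda$ is a large constant, and put
\[a_P=|m_P-m_{P^{(1)}}|+\max_{R\sim P}|m_R-m_P|\lesssim1 .\]
We shall prove three claims.

\smallskip\noindent{\bf Claim 1}. For suitable $M$ and $\eps$, there are functions $F_T\ge0$ with $\sum_T\|F_T\|_{L^q(\sigma)}^q\lesssim\sigma(Q_S)$ and
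\[D_P+|m_P-m_{Q_T}|\lesssim\Big(\fint_PF_T^p\,d\sigma\Big)^{1/p},\qquad P\in T.\]

\noindent{\bf Claim 2}. Each $T$ contains a Carleson family $\E_T$, with uniform constant, such that
\[\Sigma_q(T)\lesssim\sum_{Q\in\E_T}\big(e_Q+|m_Q-m_{Q_T}|\big)^q\sigma(Q).\]

\noindent{\bf Claim 3}. We have $\sum_{P\in S}a_P^q\,\sigma(P)\lesssim\sigma(Q_S)$, and for $Q\in S$,
\[e_Q\lesssim\Big(\frac{\ell(Q)}{\ell(Q_S)}\Big)^{\alpha/2}+\sum_{j\ge0:\ Q^{(j)}\in S}2^{-j\alpha}\Big(a_{Q^{(j)}}+\max_{R\sim Q^{(j)}}D_R\Big).\]

Let us first deduce the theorem. Suppose that $\pi:S\to[0,\infty)$ satisfies
$\sum_{P\in T,\,P\subset P_0}\pi(P)\le C_\pi\sigma(P_0)$ for every $T$ and every $P_0\in T$. Since $q>p$, Claim 1 and the Carleson embedding theorem give
\begin{equation}\label{embed}
\sum_T\sum_{P\in T}\big(D_P+|m_P-m_{Q_T}|\big)^q\pi(P)\lesssim C_\pi\,\sigma(Q_S).
\end{equation}
By Claim 2, it therefore suffices to bound $\sum_{Q\in\E}e_Q^q\,\sigma(Q)$, where $\E=\bigcup_T\E_T$. For $P\in S$, let $\pi_j(P)\le\sigma(P)$ be the total measure of the cubes
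$Q\in\E$ with $Q^{(j)}=P$. By Claim 3 and H\"older's inequality,
\begin{equation}\label{sume}
\sum_{Q\in\E}e_Q^q\,\sigma(Q)\lesssim\sigma(Q_S)+\sum_{j\ge0}2^{-j\alpha}\sum_RD_R^q\,\tilde\pi_j(R),\qquad
\tilde\pi_j(R):=\sum_{P\in S,\ P\sim R}\pi_j(P).
\end{equation}
If $R\notin S$, the cubes $P$ that occur lie in a fringe of $S$. These terms contribute $O(\sigma(Q_S))$, by \eqref{triv} and Lemma \ref{fringe}.

Next, if $Q\in\E$ and $Q^{(j)}\in T$, then either $Q\in\E_T$, or $Q$ lies in the first $j$ generations of a stopping cube of $T$. Hence $C_{\pi_j}\lesssim1+j$. For $R$ in the
$\Lambda$-fringe of $T$ we use the bound $\tilde\pi_j(R)\lesssim\sigma(R)$. For all other $R\in T$, every $P\sim R$ belongs to $T$. It follows that $C_{\tilde\pi_j}\lesssim1+j$. By \eqref{embed},
the right side of \eqref{sume} is $\lesssim\sum_j(1+j)2^{-j\alpha}\sigma(Q_S)$, as required.

\begin{proof}[Proof of Claim 1]
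For $x\in Q_T$, let $m_T^*(x)$ be the maximum of $|m_P-m_{Q_T}|$ over those $P\ni x$ which belong to $T$ or are non-terminal stopping cubes of $T$. With $R$ running over the
stopping cubes of $T$, set
\[H_T=m_T^*+\sum_{R\text{ terminal}}|f-m_{R^{(1)}}|\,1_R,\qquad F_T=H_T+\sum_{R\text{ non-terminal}}D_R1_R .\]

Let $d_T$ be equal to $\fint_Rf\,d\mu-m_{Q_T}$ on each stopping cube $R$ of $T$ with $\mu(R)>0$, and zero elsewhere. The functions $d_T$ are orthogonal in $L^2(\mu)$, and
$|d_T|\le2\|f\|_\infty$. Interpolation and \eqref{triv} give, since $q\ge2$,
\begin{equation}\label{mart}
\sum_T\|d_T\|_{L^q(\mu)}^q\lesssim\int_{Q_S}|f-m_{Q_S}|^q\,d\mu\lesssim\sigma(Q_S).
\end{equation}
The function $m_T^*$ is dominated by the dyadic maximal function of $d_T$ with respect to $\mu$. Its level sets are disjoint unions of cubes of $S$, for which
$\sigma\lesssim\mu$ by \eqref{ref}. Hence $\|m_T^*\|_{L^q(\sigma)}\lesssim\|d_T\|_{L^q(\mu)}$. The terminal cubes of all the trees are pairwise disjoint, and on each of them
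$\fint_R|f-m_{R^{(1)}}|^qd\sigma\lesssim1$. Thus
\begin{equation}\label{H}
\sum_T\|H_T\|_{L^q(\sigma)}^q\lesssim\sigma(Q_S).
\end{equation}

Let $P\in T$ and $Z\in\Omega\setminus2B_P$. On $P$, the function $f-m_P$ differs by at most $2H_T$ from $\sum_R(f-m_R)1_R$, where the sum is over the non-terminal stopping cubes
$R\subset P$. By \eqref{RH},
\begin{equation}\label{split}
|w_P(Z)|\le C\Big(\fint_PH_T^p\,d\sigma\Big)^{1/p}+\sum_R|w_R(Z)| .
\end{equation}
Put $\tilde k=\M(k^Z1_{\frac32B_P})+\sigma(P)^{-1}$. Then $\hm^Z(6B_R)\lesssim\int_R\tilde k\,d\sigma$ for $R\subset P$, and
$(\fint_P\tilde k^{p'}d\sigma)^{1/p'}\lesssim\sigma(P)^{-1}$ by \eqref{RH}. Hence, by \eqref{maxp}, any subfamily $\mathcal F$ of these stopping cubes satisfies
\begin{equation}\label{subfam}
\sum_{R\in\mathcal F}|w_R(Z)|\lesssim\Big(\fint_P\sum_{R\in\mathcal F}D_R^p1_R\,d\sigma\Big)^{1/p}.
\end{equation}
This proves the pointwise bound in the claim.

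Now take $P=Q=Q_T$ and $Z=Z_Q$. The high cubes have total measure $\lesssim\sigma(Q)/M$, so for them \eqref{subfam} and H\"older's inequality gain a factor $M^{1/q-1/p}$.
Let $R$ be merged. Take $\chi\in C_0^\infty(3B_R)$, with $\chi=1$ on $\frac52B_R$ and $|\nabla\chi|\lesssim1/\ell(R)$. The function $(1-\chi)w_R$ vanishes on $E$ and at infinity, so its Green representation gives, for
$X\in\Omega\setminus5B_R$,
\[w_R(X)=\iint_\Omega\Big(G(X,Y)\,A\nabla w_R\cdot\nabla\chi-w_R\,A\nabla\chi\cdot\nabla_YG(X,Y)\Big)\,dY .\]
We apply this with $X=Z_Q$ and with $X=X_S$, and recall that $w_R(X_S)=0$. It follows that $\sigma(Q)w_R(Z_Q)$ equals the same integral with $G_2-hG_1$ in place of $G(X,\cdot)$.
In $4B_R\setminus2B_R$, the functions $w_R$ and $G_2-hG_1$ are solutions for $L$ and $L^*$ that vanish on $E$. They are bounded there by $D_R$ and $\eps\ell(R)$, respectively.
Caccioppoli's inequality at the boundary yields
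\[\sigma(Q)\,|w_R(Z_Q)|\lesssim\eps\,D_R\,\sigma(R).\]
Inserting the two estimates in \eqref{split}, we obtain
\[D_Q^q\,\sigma(Q)\le C\|H_T\|_{L^q(\sigma)}^q+C\big(\eps+M^{1/q-1/p}\big)^q\sum_{R\text{ non-terminal}}D_R^q\,\sigma(R),\]
with $C$ independent of $\eps$ and $M$. Fix $\eps$ and $M$ so that the coefficient of the last sum is at most $1/2$, and sum over the finitely many trees. The non-terminal stopping cubes
are exactly the tops other than $Q_S$, so their contribution can be absorbed. By \eqref{H}, $\sum_TD_{Q_T}^q\sigma(Q_T)\lesssim\sigma(Q_S)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $\E'\subset T$ be the family given by Proposition \ref{two}, and put $V=G_1+G_2$, $v=u-m_{Q_T}$ and $\W'=\{I:Q(I)\in T\setminus\E'\}$. Let $\W''$ consist of those $I\in\W'$ for which
$3I$ meets a Whitney cube not in $\W'$. For such $I$, the cube $Q(I)$ is in a fringe of $T$ or is close to a member of $\E'$. Thus $\E_T:=\E'\cup\{Q(I):I\in\W''\}$ is Carleson.
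When $Q(I)\in\E'$, we simply use $\osc_Iu\le2\sup_I|v|$.

For $I\in\W'$, choose $1_{2I}\le\varphi_I\le1_{3I}$ with $|\nabla\varphi_I|\lesssim1/\ell(I)$, and let $\psi=\max_I\varphi_I$. Then $\nabla\psi$ is supported in $\bigcup_{I\in\W''}3I$.
Moser's estimate, and Poincar\'e's inequality for $|v|^{q/2-1}v$, give
\[\big(\osc_Iv\big)^q\lesssim\fint_{2I}\fint_{2I}|v(X)-v(Y)|^q\lesssim\ell(I)^{1-n}\iint_{2I}|v|^{q-2}|\nabla v|^2 .\]
Since $V\approx\ell(I)$ on $4I$, the sum of $(\osc_Iu)^q\ell(I)^n$ over $\W'$ is $\lesssim\iint|v|^{q-2}|\nabla v|^2V\psi^2$. On the support of $\psi$ we have $Lv=0$ and $L^*V=0$, and so
\[q(q-1)\iint|v|^{q-2}A\nabla v\cdot\nabla v\;V\psi^2=\iint|v|^qA\nabla\psi^2\cdot\nabla V-\iint V\,A\nabla|v|^q\cdot\nabla\psi^2 .\]
By Caccioppoli's inequality for $v$ and $V$, the right side is $\lesssim\sum_{I\in\W''}\ell(I)^n\sup_{4I}|v|^q$. This proves the claim.
\end{proof}

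\begin{proof}[Proof of Claim 3]
Put $b_P=|m_P-m_{P^{(1)}}|$ for $P\in S\setminus\{Q_S\}$. As in \eqref{mart}, $\sum b_P^q\,\sigma(P)\lesssim\sigma(Q_S)$. Let $\beta_P$ be the sum of $b_{P^{(i)}}$ over those $i\ge0$ for which
$P^{(i)}$ is strictly below $Q_S$ and $\dist(P,E\setminus P^{(i)})\le\Lambda\ell(P)$. By thin boundaries and Minkowski's inequality,
\[\Big(\sum_{P\in S}\beta_P^q\,\sigma(P)\Big)^{1/q}\lesssim\sum_{i\ge0}2^{-i\gamma/q}\Big(\sum_Pb_P^q\,\sigma(P)\Big)^{1/q}\lesssim\sigma(Q_S)^{1/q}.\]
If $R\sim P$ and both are in $S$, then telescoping up to their first common ancestor gives $|m_R-m_P|\le\beta_R+\beta_P$. For $P$ in the $\Lambda$-fringe of $S$, we use $a_P\lesssim1$ and Lemma
\ref{fringe}. This proves the first assertion.

Let $Y\in4I$, with $Q(I)=Q$. For a large constant $\Lambda_1$, let $U_j$ be the union of the cubes of the same generation as $Q^{(j)}$ that lie within distance $\Lambda_1\ell(Q^{(j)})$ of it.
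These sets increase to $E$. We partition $U_0$ into cubes of the generation of $Q$, and $U_{j+1}\setminus U_j$ into cubes of the generation of $Q^{(j)}$. There are boundedly many cubes
$R$ for each $j$. If $\Lambda_1$ and then $\Lambda$ are large, they satisfy $R\sim Q^{(j)}$, $Y\notin2B_R$, and $\hm^Y(6B_R)\lesssim2^{-j\alpha}$. We have
\[u(Y)-m_Q=\sum_R\Big(w_R(Y)+(m_R-m_Q)\,\hm^Y(R)\Big)-m_Q\big(1-\hm^Y(E)\big).\]
Use \eqref{maxp}, and the bound $|m_R-m_Q|\le\sum_{i\le j}a_{Q^{(i)}}$ for $R\sim Q^{(j)}$. The terms with $Q^{(j)}\notin S$ are handled by \eqref{triv}, and the last term by \eqref{ext}. Together they
contribute $O((\ell(Q)/\ell(Q_S))^{\alpha/2})$. The other terms give the sum in the claim.
\end{proof}

\section{Proof of Theorem \ref{t3}: $(D)_p$ does not imply $(C_q)$ for $q<p$}\label{s6}

Fix $\theta$ with $q<1/\theta<p$. We work in the plane and then take a product with $\re^{n-1}$. The boundary will be a Cantor set made of nested necklaces. From outside
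a necklace, elliptic measure is evenly spread over it. From inside, it concentrates near one point, with exponent $\theta$. This happens again in every generation.

\smallskip\noindent{\bf The set.} Let $N_*$ be large. Choose integers $N_k\ge N_*$, $k\in\mathbb Z$, with $N_k=N_*$ for $k\le0$, such that every $N\ge N_*$ is taken by at least $N$
consecutive terms. Put $r_0=1$ and $r_{k+1}=r_k/N_k$. A \emph{bead} of generation $k$ is a closed disc of radius $\frac54r_k$. If its center is $c$, its children are the $N_k$
beads of generation $k+1$ centered at $c+r_ke^{2\pi ij/N_k}$. Fix a sequence of beads indexed by $k\le0$, each a child of the preceding one, and consider these beads and all their descendants.
Let $\K$ be the set of points that lie in a bead of every generation.

Let $\sigma_0$ be the measure on $\K$ that gives mass $r_k$ to each bead of generation $k$. For $r_{k+1}\le t\le r_k$, a disc of radius $t$ centered on $\K$ meets about $t/r_{k+1}$ beads of generation
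$k+1$. Hence $\K$ is an unbounded, totally disconnected, $1$-dimensional ADR set, and $\sigma_0\approx H^1|_\K$. Put $\Omega_0=\mathbb C\setminus\K$ and $\Omega=\Omega_0\times\re^{n-1}$. Then $\Omega$ is
connected, and it is the complement of an ADR set.

When working in one bead we normalize $c=0$ and $r_k=1$, and write $N=N_k$, $z_j=e^{2\pi ij/N}$ and $\eta=N^{-1/2}$. The \emph{collar} of the bead is $\{9/8\le|z|\le5/4\}$. Its \emph{core} is what remains after
removing the collar and the children. Its \emph{room} is $\{|z|<1-2/N\}$. The collars and cores tile $\Omega_0$.

\smallskip\noindent{\bf The coefficients in a core.} Let $D=\{|z|<1-\eta\}$. Map $D$ onto the upper half-plane by the M\"obius transformation with $0\mapsto i$ and $1-\eta\mapsto0$. Let
$\Psi:D\to D$ be the conjugate of $\Psi_0(w)=w|w|^{\theta-1}$ by this map. Set $A_N=|\det\Psi'|\,(\Psi')^{-1}(\Psi')^{-T}$ in $D$, and let $A_N$ be the identity elsewhere. This symmetric matrix has eigenvalues
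in $[\theta,1/\theta]$, and the solutions in $D$ are the harmonic functions composed with $\Psi$. The elliptic measure $\hm_D$ of $D$ satisfies
\begin{equation}\label{disc}
\hm_D^z(F)\lesssim\Big(\frac{|F|}{\dist(z,\partial D)}\Big)^\theta,\qquad\hm_D^0\big(\{\zeta\in\partial D:|\zeta-(1-\eta)|<\eta\}\big)\approx\eta^\theta .
\end{equation}
Indeed, in the half-plane the density at $t\in\re$, for the pole $w$, is $\theta|t|^{\theta-1}$ times the Poisson kernel at $(\Psi_0(w),\Psi_0(t))$. It is $\lesssim1/\operatorname{Im}w$ for $|t|\ge|w|/2$, and
$\lesssim|t|^{\theta-1}|w|^{-\theta}$ otherwise. This gives \eqref{disc} for sets corresponding to subsets of $[-1,1]$. The rest follows because $\Psi_0$ commutes with $w\mapsto-1/w$.

Let $g^0=N^{-1}\log|z^N-1|$. On $D$ we have $|\nabla g^0|\lesssim e^{-\sqrt N}$. Let $g^1\in W_0^{1,2}(\{|z|<3\})$ solve $\dv A_N\nabla g^1=-\dv\big((A_N-\mathrm{Id})\nabla g^0\big)$. Then
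$\|g^1\|_\infty\lesssim e^{-\sqrt N}$. Since $g^1$ is harmonic outside $\overline D$, also $|\nabla g^1|\lesssim\sqrt Ne^{-\sqrt N}$ on $\{1-\eta/2\le|z|\le2\}$. The function $g_N=g^0+g^1$ satisfies
\[\dv A_N\nabla g_N=\frac{2\pi}N\sum_j\delta_{z_j}.\]

\noindent{\bf The coefficients in a collar.} Consider the $j$-th child of a bead, with normalized coordinate $\zeta$, and suppose that it has $N'$ children. On its collar we have two harmonic functions,
\[g^{\rm in}(\zeta)=g_{N'}(\zeta),\qquad g^{\rm out}(\zeta)=Ng_N(z_j+\zeta/N).\]
Each has flux $2\pi$ through the circles centered at $0$. If $N_*$ is large, they are $C^1$-close to $\log|\zeta|$ and to a rotation of $\log|e^\zeta-1|$, respectively. The radial derivative of
$\log|e^\zeta-1|$ is $|\zeta|^{-1}\operatorname{Re}\frac{\zeta}{1-e^{-\zeta}}$, and
\[\Big|\frac\zeta{1-e^{-\zeta}}-1\Big|=\Big|\frac\zeta2+\frac{\zeta^2}{12}-\frac{\zeta^4}{720}+\cdots\Big|\le\frac45,\qquad|\zeta|\le\frac54 .\]
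So both functions are bounded in $C^1$ and have radial derivative $\ge c>0$.

Let $\psi^{\rm in}$ and $\psi^{\rm out}$ be their multivalued harmonic conjugates. The periods agree, so we may take the difference to be single-valued and bounded. Let $\chi=8|\zeta|-9$, which goes from $0$ to $1$ across the collar. For a large constant $\kappa$, set
\[\tilde g=(1-\chi)g^{\rm in}+\chi\,(g^{\rm out}+\kappa),\qquad\psi=(1-\chi)\psi^{\rm in}+\chi\,\psi^{\rm out},\qquad\mathbf F=(\partial_y\psi,-\partial_x\psi).\]
The field $\mathbf F$ is bounded and divergence free, with radial component $(1-\chi)\partial_rg^{\rm in}+\chi\,\partial_rg^{\rm out}\ge c$. Also $\xi:=\nabla\tilde g=8\kappa\,\zeta/|\zeta|+O(1)$. For $\kappa$ large and fixed, it follows that
$\mathbf F\cdot\xi\approx|\mathbf F|\approx|\xi|\approx1$. On the collar we use the matrix
\[\frac{\mathbf F\otimes\mathbf F}{\mathbf F\cdot\xi}+\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2},\]
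which is symmetric and uniformly elliptic, and maps $\xi$ to $\mathbf F$. This defines a matrix $A_0$ on $\Omega_0$. We take $A=A_0\oplus\mathrm{Id}$ on $\Omega$.

\smallskip\noindent{\bf A positive solution.} Put $c_k=\kappa\sum_{i>k}r_i$. In a bead of generation $k$ with center $c$, let $U=c_k+r_kg_{N_k}((z-c)/r_k)$ on the core, and $U=c_k+r_k\tilde g((z-c)/r_k)$ on the collar.
Both $U$ and its conormal derivative match across the edges of each collar, so $U$ is a solution in $\Omega_0$.

In normalized coordinates, $g_N=\log^+|z|+O(1/N)$ on the core. Thus, for $\kappa$ large, $U\approx N^{-1}+(|z|-1)_+$ on the core, and $U\approx1$ on the collar. Hence $0<U\lesssim\delta$, and $U\approx\delta$ outside the rooms.
Moreover $|\nabla U|\approx1$ on the collar, and on the part of the core where $|z|\ge1+1/N$. Consequently:
\begin{equation}\label{chain}
\parbox{0.85\linewidth}{every $z\in\Omega_0$ outside the rooms is joined by a Harnack Chain of bounded length to a disc of radius $\approx\delta(z)$ on which $U\approx\delta(z)$ and $|\nabla U|\approx1$.}
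\end{equation}

\noindent{\bf Verification of $(D)_p$.} For $F\subset\K$, let $\hm_0^z(F)=\hm^{(z,t)}(F\times\re^{n-1})$. This is a solution in $\Omega_0$, independent of $t$. By translation invariance,
\begin{equation}\label{prod}
\int_{\re^{n-1}}\hm^{(z,t)}(F\times F')\,dt=|F'|\,\hm_0^z(F).
\end{equation}
For $s>0$, the function $W=s(1-e^{-U/s})$ is a positive supersolution in $\Omega$, with $LW=\nu:=s^{-1}e^{-U/s}A\nabla U\cdot\nabla U$. Let $\nu'$ be the restriction of $\nu$ to a compact subset of $\Omega$.
By the maximum principle, the Green potential of $\nu'$ is at most $W\le U\lesssim\delta$. Its Riesz measure on $E$ is $\int\hm^X\,d\nu'(X)$, and by Lemma \ref{riesz}(i) this measure is $\lesssim\sigma$. Letting $\nu'$ increase to $\nu$ and using
\eqref{prod}, we find that $v(z):=\hm_0^z(F)$ satisfies
\begin{equation}\label{flux}
\iint_{\{U\le Cs\}}v\,|\nabla U|^2\,dz\lesssim s\,\sigma_0(F).
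\end{equation}
We claim that
\begin{equation}\label{theta}
v(z)\lesssim\big(\sigma_0(F)/\delta(z)\big)^\theta,\qquad z\in\Omega_0 .
\end{equation}
Outside the rooms, \eqref{chain} and \eqref{flux} with $s=\delta(z)$ give $v(z)\lesssim\sigma_0(F)/\delta(z)$. This suffices, since $v\le1$.

Consider a room, in normalized coordinates. Apply \eqref{flux}, with $s=1/N$, on the collars of the $N$ children. By Harnack's inequality, the mean of $v$ over the circle $|z|=1-2/N$ is
$\lesssim\sigma_0(F)$. In the annulus $1-\eta<|z|<1-2/N$, the function $v$ is harmonic and has zero flux, so its circular means are constant. By Harnack's inequality again, $v(z)\lesssim\sigma_0(F)/\delta(z)$ for
$1-2\eta\le|z|\le1-2/N$. Finally, if $|z|<1-2\eta$, then $\delta(z)\approx\dist(z,\partial D)$, and \eqref{disc} and Jensen's inequality give
\[v(z)=\int_0^1\hm_D^z(\{v>\lambda\})\,d\lambda\lesssim\Big(\frac1{\delta(z)}\int_{\partial D}v\,|d\zeta|\Big)^\theta\lesssim\Big(\frac{\sigma_0(F)}{\delta(z)}\Big)^\theta .\]
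This proves \eqref{theta}.

It follows that $k_0^z=d\hm_0^z/d\sigma_0$ exists and that $\sigma_0(\{k_0^z>\lambda\})\lesssim\delta(z)\,(\lambda\delta(z))^{-1/(1-\theta)}$. Since $k_0^z$ has integral $1$ and $p'<1/(1-\theta)$, we get
$\int(k_0^z)^{p'}d\sigma_0\lesssim\delta(z)^{1-p'}$. For $X=(z,t)$, Harnack's inequality in $t$ and \eqref{prod} give $k^X(x,t')\lesssim\delta(z)^{1-n}k_0^z(x)$. Therefore
\[\int(k^X)^{p'}d\sigma=\int(k^X)^{p'-1}d\hm^X\lesssim\delta(z)^{(1-n)(p'-1)}\int(k_0^z)^{p'}d\sigma_0\lesssim\delta(X)^{-n(p'-1)} .\]
This is \eqref{Kp}, so $(D)_p$ holds.

\smallskip\noindent{\bf Failure of $(C_q)$.} Let $b$ be a bead with $N$ children, where $N$ is large, and use normalized coordinates. Let $F_b$ be the part of $\K$ in the children with $|z_j-1|\le\eta$, and put
$v_b(z)=\hm_0^z(F_b)$. Then $\sigma_0(F_b)\approx\eta$. By \eqref{bourgain} and Harnack's inequality, $v_b\gtrsim1$ on the arc in \eqref{disc}. Hence $v_b(0)\gtrsim\eta^\theta$.

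On the other hand, $v_b$ vanishes on $\K\cap\{|z-i|<1/2\}$. Its mean over that disc is $\lesssim\eta^\theta$, by \eqref{theta} and the local integrability of $\delta^{-\theta}$. By \eqref{holder}, there is a small $s>0$, independent of
$N$, such that $v_b((1-s)i)\le v_b(0)/2$ when $N$ is large. Let $z_b$ and $z_b'$ be the points $0$ and $(1-s)i$, in the original coordinates, and write $r_b=r_k$ if $b$ has generation $k$. Then
\begin{equation}\label{gap}
|v_b(z_b)-v_b(z_b')|\gtrsim\eta^\theta,\qquad\delta\approx r_b\ \text{ on the segment }[z_b,z_b'] .
\end{equation}

Choose a bead $b_0$, with $r:=r_{b_0}$, such that $N_k=N$ for the $\lceil1/\eta\rceil$ generations beginning with that of $b_0$. Let $\B$ consist of the beads $b\subset b_0$ in these generations which do not meet $F_{b'}$ for any
strict ancestor $b'\subset b_0$ of $b$. The sets $F_b$, $b\in\B$, are disjoint. Each generation discards a fraction $O(\eta)$ of the remaining mass, so $\sum_{b\in\B}r_b\gtrsim r/\eta$.

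Let $f=\sum_{b\in\B}\eps_b1_{F_b}$, with independent random signs $\eps_b$. This function is continuous on $\K$, and $|f|\le1$. By Jensen's inequality and \eqref{gap}, the solution $u=\sum\eps_bv_b$ satisfies
$\mathbb E\,|u(z_b)-u(z_b')|^q\gtrsim\eta^{q\theta}$ for each $b\in\B$. So, for some choice of signs,
\[\sum_{b\in\B}r_b\,|u(z_b)-u(z_b')|^q\gtrsim r\,\eta^{q\theta-1}.\]
Regard $u$ as a solution in $\Omega$. For each $t\in[0,r]^{n-1}$, the segment $[z_b,z_b']\times\{t\}$ meets boundedly many Whitney cubes, all of size $\approx r_b$. Each Whitney cube arises from boundedly many $b$.
Integrating in $t$, we see that the left side of \eqref{Cq}, for a suitable ball of radius $\approx r$, is $\gtrsim r^n\eta^{q\theta-1}$.

Finally, $u$ is a locally uniform limit of solutions with data in $C_c(E)$ bounded by $1$, obtained by cutting off $f$ in the variable $t$. Since $q\theta<1$ and $\eta$ is arbitrarily small, \eqref{Cq} fails, even with
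$\|f\|_{L^\infty}$ on the right. \qed

\section{Proof of Theorem \ref{t4}: the Laplacian}\label{s7}

One direction is contained in Theorem \ref{t1}. For the other, we replace $E$, on each reference tree, by a uniformly rectifiable set. We use two known results about an ADR set $E'\subset\ree$, with surface measure $\sigma'$.

\begin{itemize}
\item \cite[Theorem 1.1]{HLMN}. Suppose that there are $s>1$ and $c,C>0$ such that, for each $x\in E'$ and $0<r<\diam E'$, some $Y\in B(x,r)$ satisfies the following: $\dist(Y,E')\ge cr$, and harmonic measure for $\ree\setminus E'$ with pole $Y$ has a
density $k'$ in $B(x,2r)$ with
\begin{equation}\label{star}
\int_{B(x,2r)}(k')^s\,d\sigma'\le Cr^{n(1-s)}.
\end{equation}
Then $E'$ is uniformly rectifiable, with quantitative bounds.
\item \cite[Theorem 1.1]{HMM}. If $E'$ is uniformly rectifiable and $v$ is bounded and harmonic in $\ree\setminus E'$, then
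$\iint_{B(x,r)}|\nabla v|^2\dist(\cdot,E')\le C\|v\|_\infty^2r^n$ for all $x\in E'$ and $r>0$.
\end{itemize}

Assume that harmonic measure satisfies \eqref{RH}. Let $\|f\|_{BMO}=1$, and let $S$ be a reference tree. By Lemma \ref{riesz}(i), \eqref{ref} and \eqref{holder}, each $Q\in S$ has a point $Y_Q\in2B_Q\cap\Omega$ with
$\delta(Y_Q)\gtrsim\ell(Q)$. This is the only property of $S$ that we need. Divide $S$ into subtrees, starting a new one when $f_Q$ differs from its value at the current top by more than a large constant.
The tops form a Carleson family, since $f\in BMO$. By Lemma \ref{reduce}, it is thus enough to prove that $\Sigma_2(S)\lesssim\sigma(Q_S)$ when, in addition, $|f_Q-f_{Q_S}|\lesssim1$ for $Q\in S$.

Let $B$ be a fixed large dilate of $B_{Q_S}$, such that $4I\subset\frac12B$ whenever $Q(I)\in S$. Put
\[d(X)=\min_{Q\in S}\big(\ell(Q)+\dist(X,Q)\big),\]
a positive $1$-Lipschitz function. For a small constant $\tau$, tile $\ree$ by the maximal Euclidean dyadic cubes $J$ with $\diam J\le\tau\inf_Jd$. Let $\R$ consist of those $J$ that meet $\overline B$ and for which $3J$ meets
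$E\cup\partial B$. Define
\[E'=\bigcup_{J\in\R}\partial J,\qquad\Omega'=(\Omega\cap B)\setminus\bigcup_{J\in\R}J .\]
Then $\diam E'\approx\ell(Q_S)$, and $\Omega'$ is a union of components of $\ree\setminus E'$. The cubes $4J$ have bounded overlap. Boundedly many $J\in\R$ have $3J\cap\partial B\ne\emptyset$, and these have size $\approx\ell(Q_S)$.
The others satisfy $\ell(J)^n\approx\sigma(4J\cap E)$. The upper ADR bound for $E'$ follows. We now check the lower bound and \eqref{star}, with $s=\min(2,p')$. Let $x\in\partial J_0$, where $J_0\in\R$, let $r<\diam E'$, and let $C$ be a large constant.

\smallskip\noindent{\bf Case 1}: $r\le Cd(x)$. Then $r\lesssim\ell(J_0)$, and $\partial J_0$ alone gives the lower ADR bound. Choose $Y\in J_0\cap B(x,r)$ at distance $\approx r$ from $\partial J_0$. Comparison with the supporting half-spaces of $J_0$ gives
$k'\lesssim r^{-n}$, and so \eqref{star} holds.

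\smallskip\noindent{\bf Case 2}: $r>Cd(x)$. There is $Q\in S$ with $\ell(Q)\approx r$ and $2B_Q\subset B(x,r/2)$. It is covered by cubes of $\R$ contained in $B(x,r)$, which gives the lower ADR bound. Take $Y=Y_Q$. Since
$d(Y)\lesssim\ell(Q)\lesssim\delta(Y)$, for small $\tau$ we have $Y\in\Omega'$, $\dist(Y,E')\gtrsim r$, and $Y\notin4J$ for all $J\in\R$.

Let $\hm'$ be harmonic measure for $\Omega'$, and let $g\ge0$ be a function on $\partial J$. Compare $\Omega'$ with the exterior of the cube $J$, and use Dahlberg's $L^2$ estimate \cite{Da} there. This gives
$\int g\,d(\hm')^X\lesssim(\fint_{\partial J}g^2)^{1/2}$ for $X\in\Omega'\cap\partial(2J)$. If $3J$ meets $E$, then \eqref{bourgain} and the maximum principle in $\Omega'\setminus2J$ yield
$\int g\,d(\hm')^Y\lesssim\hm^Y(C'J)\,(\fint_{\partial J}g^2)^{1/2}$, for a fixed $C'$. By duality,
\[\Big(\fint_{\partial J}(k')^2\Big)^{1/2}\lesssim\frac{\hm^Y(C'J)}{\ell(J)^n}\lesssim\inf_{4J\cap E}\M k^Y .\]
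For the boundedly many other cubes, the same argument bounds the left side by $C\ell(Q_S)^{-n}$. Summing over $J$, and using \eqref{Kp} together with $\|k^Y\|_1\le1$, we obtain
\[\int_{E'}(k')^s\,d\sigma'\lesssim\int_E(\M k^Y)^s\,d\sigma+\ell(Q_S)^{n(1-s)}\lesssim r^{n(1-s)}.\]

Thus $E'$ is uniformly rectifiable, with constants independent of $S$. Let $v=u-f_{Q_S}$ in $\Omega'$, and $v=0$ in the rest of $\ree\setminus E'$. If $X\in\Omega'$, then $d(X)\lesssim\delta(X)\lesssim\ell(Q_S)$. So some $Q\in S$ has
$\ell(Q)\approx\delta(X)$ and $\dist(X,Q)\lesssim\delta(X)$, and \eqref{bloch} gives $|v(X)|\lesssim1$. If $Q(I)\in S$, then $d\lesssim\ell(I)$ on $2I$. For small $\tau$, therefore, $2I\subset\Omega'$ and $\dist(2I,E')\gtrsim\ell(I)$. We conclude from \cite{HMM} that
\[\Sigma_2(S)\lesssim\iint_B|\nabla v|^2\dist(\cdot,E')\lesssim\ell(Q_S)^n ,\]
which completes the proof. \qed

\end{document}
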